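\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Every ``action'' variable is compatible with uniqueness]
{Every ``action'' variable is compatible with uniqueness
in the inverse scattering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kheifets and Yuditskii restored uniqueness in the inverse scattering
problem for Jacobi matrices of Szeg\H o class by multiplying a
reflection coefficient by an inner function, provided that the
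scattering matrix is analytic. We remove this hypothesis: every
scattering matrix is repaired by a thin Blaschke product, and by a
generic symmetric inner function. It can also be repaired by turning
the argument of the reflection coefficient through at most $\pi/2$,
and this bound is sharp. Finally, we find all transmission
coefficients $s$ for which non-uniqueness occurs. It occurs if and
only if $sR\in H^1$ for some nonconstant Smirnov function $R$ with
real boundary values.
\end{abstract}

\maketitle

\section{Szeg\H o class and scattering matrices. Actions and angles}

For the Toda lattice the modulus of a reflection coefficient serves as
the ``action'' and its argument as the ``angle''. In the Szeg\H o
class these data need not determine the Jacobi matrix. Kheifets and
Yuditskii \cite[Theorem 3.1]{KY} proved that the action alone does not
decide the matter: if all entries of a scattering matrix are in
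$H^\infty$, then uniqueness is restored by multiplying a reflection
coefficient by a suitable inner function. Their proof rests on
Kheifets's regularization theorem for the Nehari problem \cite{Kh},
which uses work of Katsnelson \cite{K} and needs an analytic
reflection coefficient.

This leaves two questions. Which actions admit an angle with
uniqueness, and which admit an angle without it? We answer both.
Theorem \ref{repair} shows that every scattering matrix can be
repaired by a Blaschke product, and Theorem \ref{values} finds how far
the angle has to be turned. Theorem \ref{criterion} describes all
actions that admit non-uniqueness, and Theorem \ref{dini} extracts
from this description a sharp metric condition.

On the second question, uniqueness was known for all angles when the
transmission coefficient $s$ is bounded away from zero
\cite[Lemma 1.6 and Theorem 0.3]{VY1}; see \cite{TT} for the same fact
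about the nonlinear Fourier transform. Further sufficient conditions
in \cite{VY1,PVY} involve the spectral density or the angle. In the
Nehari problem, where one reflection coefficient is analytic,
$1/s\in H^2$ is enough, and \cite{VY2} gives another sufficient
condition on $|s|$. We shall see that for arbitrary angles no
condition $1/s\in H^p$, $p<\infty$, is enough, whereas exponential
integrability of $1/|s|$ is.

Let $m$ be the normalized Lebesgue measure on $\TT$. We write
$\|\cdot\|$ for the norm in $L^2$ or $L^2(\CC^2)$, put
$H^2_-=L^2\ominus H^2$, and denote the Smirnov class by $N^+$.
Functions from $N^+$ are identified with their boundary values, and a
bar always means conjugation of boundary values. Recall that $N^+$ is
an algebra, that it is stable under division by outer functions, and
that $N^+\cap L^p=H^p$ \cite{G}. Put
$f^\sharp(t)=\overline{f(\bar t)}$ and call $f$ \emph{symmetric} if
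$f^\sharp=f$. Outer functions with a prescribed modulus are taken
positive at the origin; they are symmetric if the modulus is.

A \emph{scattering matrix} is a matrix function
\begin{equation}\label{S}
S=\begin{bmatrix}s_-&s\\ s&s_+\end{bmatrix}
\end{equation}
that is unitary a.e.\ on $\TT$, has symmetric entries, and has an
outer entry $s$ with $s(0)>0$. Unitarity means that
\begin{equation}\label{unit}
|s_\pm|^2+|s|^2=1,\qquad s_+/s=-\overline{s_-/s}.
\end{equation}
We call $S$ \emph{analytic} if its entries are in $H^\infty$.

A bounded self-adjoint Jacobi matrix on $l^2(\ZZ)$,
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,
$$
is of \emph{Szeg\H o class} if its spectrum is $[-2,2]$ and its
$2\times2$ spectral measure with respect to $e_{-1},e_0$ is absolutely
continuous, with a density $\rho$ such that
$\log\det\rho(t+\bar t)\in L^1$.

\begin{theorem}[{\cite[Proposition 0.1, Theorems 0.1 and 0.2]{VY1}}]
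To every $J$ of Szeg\H o class there corresponds a scattering matrix
\eqref{S}. Namely, $J$ has generalized eigenvectors $\{e^+(n,t)\}$ and
$\{e^-(-n-1,t)\}$ with the eigenvalue $t+\bar t$ such that, in $L^2$,
$$
s\,e^\pm(n,t)=
\begin{cases}
s\,t^n+o(1),& n\to+\infty,\\
t^n+s_\mp t^{-n-1}+o(1),& n\to-\infty.
\end{cases}
$$
Every scattering matrix corresponds to at least one $J$ of Szeg\H o
class.
\end{theorem}

We call $S$ \emph{determinate} if it corresponds to only one such $J$,
and \emph{indeterminate} otherwise. Let $\cU$ be the set of symmetric
unimodular functions. It is a complete metric space in the $L^2$
distance. To fix the action is to fix $s$, and the scattering matrices
with the same action as $S$ are exactly
$$
S_\Phi=\begin{bmatrix}s_-\Phi&s\\ s&s_+\overline\Phi\end{bmatrix},
\qquad \Phi\in\cU.
$$
We say that $\Phi$ \emph{repairs} $S$ if $S_\Phi$ is determinate.

\section{Uniqueness and a homogeneous boundary problem}

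Put $(Uf)(t)=\bar tf(\bar t)$. This is a unitary involution on $L^2$
that interchanges $H^2$ and $H^2_-$, and $U(af)=\bar a\,Uf$ for
symmetric $a$. For a reflection coefficient $r$ put
$$
\|f\|_r^2=\langle f+U(rf),f\rangle,\qquad
K_r(0)=\sup\{|f(0)|:\ f\in H^2,\ \|f\|_r\le1\}.
$$
Thus $K_r(0)$ is the value at the origin of the normalized reproducing
kernel of the completion of $H^2$ in the norm $\|\cdot\|_r$. The
following theorem of Volberg and Yuditskii is the only fact about
Jacobi matrices that our proofs use.

\begin{theorem}[{\cite[Theorem 0.3]{VY1}}]\label{VY}
A scattering matrix is determinate if and only if
\begin{equation}\label{KK}
s(0)K_{s_+}(0)K_{s_-t^{-2}}(0)=1\quad\text{and}\quad
s(0)K_{s_-}(0)K_{s_+t^{-2}}(0)=1.
\end{equation}
\end{theorem}

We restate this criterion in terms of the space
$$
\cN(S)=\{X\in H^2(\CC^2):\ X=S\,UX\}.
$$
It is a form of the gap between the two Hardy subspaces studied in
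\cite[Section 2]{KY} and \cite{PVY}, and the decomposition \eqref{dec}
below is their duality. For measurable $f$ and $g$ put
$$
V_+f=\begin{bmatrix}sf\\ Uf+s_+f\end{bmatrix},\qquad
V_-g=\begin{bmatrix}Ug+s_-g\\ sg\end{bmatrix}.
$$
If $f$ and $g$ are symmetric, then $Uf=\bar t\bar f$ and
$Ug=\bar t\bar g$, so \eqref{unit} gives, pointwise,
\begin{equation}\label{pair}
\langle V_+f,V_-g\rangle_{\CC^2}
=sf(tg+\bar s_-\bar g)+(\bar t\bar f+s_+f)\bar s\bar g=2\Re(tsfg).
\end{equation}

\begin{lemma}\label{test}
The following are equivalent.
\begin{itemize}
\item[(a)] $S$ is indeterminate.
\item[(b)] There is $X\in\cN(S)$ with $X(0)\ne0$.
\item[(c)] $\cN(S)\neq\{0\}$.
\item[(d)] There are symmetric $f,g\in N^+$ with
$V_+f,\,V_-g\in L^2(\CC^2)$ and $\int\Re(tsfg)\,dm\ne0$.
\end{itemize}
If $X\in\cN(S)$ is symmetric and nonzero, then $f=X_1/s$ and $g=X_2/s$
satisfy {\rm(d)}, and $V_+f=V_-g=X$.
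\end{lemma}

\begin{proof}
Since $S(\bar t)=S(t)^*$, the operator $SU$ is a unitary involution on
$L^2(\CC^2)$. Let $\cL$ be the space of its fixed vectors, with the
inner product $[X,Z]=\frac12\langle X,Z\rangle$. We have, pointwise,
$$
V_+f=(I+SU)\begin{bmatrix}0\\ Uf\end{bmatrix},\qquad
V_-g=(I+SU)\begin{bmatrix}Ug\\ 0\end{bmatrix}.
$$
Hence these vectors lie in $\cL$ whenever they are square integrable,
and
\begin{equation}\label{dual}
[X,V_+f]=\langle X_2,Uf\rangle,\qquad [X,V_-g]=\langle X_1,Ug\rangle
\qquad(X\in\cL,\ f,g\in L^2).
\end{equation}
In particular $[V_\pm f,V_\pm f]=\|f\|_{s_\pm}^2$. Let $\cE_\pm$ be
the closure of $V_\pm H^2$. By \eqref{dual}, the orthogonal
complements in $\cL$ are
$$
\cE_-^\perp=\{X\in\cL:X_1\in H^2\}\supset\cE_+,\qquad
\cE_+^\perp=\{X\in\cL:X_2\in H^2\}\supset\cE_-.
$$
Therefore
\begin{equation}\label{dec}
\cL=\cE_+\oplus\cN(S)\oplus\cE_-.
\end{equation}

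Consider the functional $\ell(X)=X_1(0)$ on
$\cE_-^\perp=\cE_+\oplus\cN(S)$. Its restriction to $\cE_+$ has norm
$s(0)K_{s_+}(0)$. By \eqref{dual}, $\ell(X)=[X,V_-\bar t\,]$. Since
$\|\bar tg\|_{s_-}=\|g\|_{s_-t^{-2}}$, the norm of $\ell$ itself is
$$
\operatorname{dist}(V_-\bar t,\cE_-)
=\inf\{\|\bar tg\|_{s_-}:\ g\in H^2,\ g(0)=1\}=1/K_{s_-t^{-2}}(0).
$$
So the first identity in \eqref{KK} holds exactly when $X_1(0)=0$ for
all $X\in\cN(S)$. The second one says the same about $X_2(0)$. This
proves (a)$\Leftrightarrow$(b). If $X\in\cN(S)$ has a zero of exact
order $n$ at the origin, then $(t+\bar t)^nX$ lies in $\cN(S)$ and
does not vanish there. Hence (b)$\Leftrightarrow$(c).

Under (d) we have $V_+f\in\cE_-^\perp$ and $V_-g\in\cE_+^\perp$. These
vectors are not orthogonal, by \eqref{pair}, so \eqref{dec} gives (c).
Conversely, $\cN(S)$ is invariant under $X\mapsto X^\sharp$, so under
(c) it contains a symmetric $X\neq0$. The two rows of $UX=S^*X$,
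together with \eqref{unit}, say that $X=V_+(X_1/s)=V_-(X_2/s)$. By
\eqref{pair} the integral in (d) equals $\|X\|^2/2$.
\end{proof}

Both of our main arguments use the form
$$
Q(X,Y)=\frac{X_1\overline{Y_2}+X_2\overline{Y_1}}{s},
$$
which depends only on the action.

\begin{lemma}\label{form}
Let the numbers $s\ne0$ and $s_\pm$ satisfy \eqref{unit}, and let
$X=SY$ with $Y\in\CC^2$. Then
$$
\Re Q(X,Y)=|X|^2=|Y|^2\ge|s\,Q(X,Y)|.
$$
\end{lemma}

\begin{proof}
With $\beta=s_-/s$ we have
$Q(X,Y)=|Y|^2+\beta Y_1\overline{Y_2}-\bar\beta\,\overline{Y_1}Y_2$.
The rest is unitarity and the Cauchy--Schwarz inequality.
\end{proof}

\section{The result on angles}

The simplest indeterminate matrix, taken from the family in \cite{KY},
is
\begin{equation}\label{ex}
\frac12\begin{bmatrix}1+t&1-t\\ 1-t&1+t\end{bmatrix}.
\end{equation}
Its space $\cN$ contains the constant vector $(1,-1)^T$. This matrix
is analytic, and so the theorem of \cite{KY} applies to it. Our first
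theorem needs no hypothesis on $S$. Recall that a Blaschke product
$\Phi$ with simple zeros $\zeta_n$ is \emph{thin} if
$(1-|\zeta_n|^2)|\Phi'(\zeta_n)|\to1$; it is then interpolating.

\begin{theorem}\label{repair}
Let $S$ be an arbitrary scattering matrix. For every $\epsilon>0$
there is a symmetric thin Blaschke product $\Phi$ with
$\|\Phi-1\|\le\epsilon$ such that $S_\Phi$ is determinate. Moreover,
the functions that repair $S$ form a dense $G_\delta$ set both in
$\cU$ and in the set of symmetric inner functions.
\end{theorem}

One can prescribe the values of $\Phi$ instead of its analyticity. Let
$\TT_+$ be the upper half circle. For $\Gamma\subset\TT$ let
$\cU(\Gamma)$ consist of all $\Phi\in\cU$ with $\Phi(t)\in\Gamma$ for
a.e.\ $t\in\TT_+$.

\begin{theorem}\label{values}
Let $\Gamma\subset\TT$ be closed and nonempty. Every scattering matrix
is repaired by some $\Phi\in\cU(\Gamma)$ if and only if the convex
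hull of $\Gamma$ contains the origin.
\end{theorem}

For $\Gamma=\{1,-1\}$ this says that it is always enough to change the
sign of the reflection coefficients on a measurable set. For
$\Gamma=\{e^{i\vartheta}:|\vartheta|\le\alpha\}$ it says that turning
the angle through at most $\alpha$ is always enough precisely when
$\alpha\ge\pi/2$.

Both theorems follow from three lemmas. Fix $S$ and put
$$
d(\Phi)=\sup\{|X(0)|:\ X\in\cN(S_\Phi),\ \|X\|\le1\},\qquad\Phi\in\cU.
$$
By Lemma \ref{test}, $\Phi$ repairs $S$ if and only if $d(\Phi)=0$.

\begin{lemma}\label{usc}
For every $\delta>0$ the set $\{\Phi:d(\Phi)<\delta\}$ is open in
$\cU$.
\end{lemma}

\begin{proof}
Let $\Phi_n\to\Phi$ and $d(\Phi_n)\ge\delta$. Choose
$X^n\in\cN(S_{\Phi_n})$ with $\|X^n\|\le1$ and
$|X^n(0)|\ge\delta-1/n$. A subsequence converges weakly to some
$X\in H^2(\CC^2)$ with $\|X\|\le1$ and $|X(0)|\ge\delta$. For every
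$Z\in L^2(\CC^2)$ we have $S_{\Phi_n}^*Z\to S_\Phi^*Z$ in norm.
Passing to the limit in
$\langle X^n,Z\rangle=\langle UX^n,S_{\Phi_n}^*Z\rangle$ gives
$X\in\cN(S_\Phi)$.
\end{proof}

We make $d$ small by rapid oscillation. Call a unimodular function
$\phi(w)$, $w\in\TT$, a \emph{profile} if one of the following holds.
\begin{itemize}
\item[(P1)] There is $h\in H^2$ with $h(0)=1$ and
$\phi\bar h\in wH^2$.
\item[(P2)] $\phi=c\,\sigma$, where $c\in\TT$, $\sigma(w)=\pm1$ and
$|\int\sigma\,dm|<1$.
\end{itemize}
If $\phi$ is a profile, then so is $\phi^\sharp$.

\begin{lemma}\label{osc}
Let $E_1,\dots,E_p$ be a measurable partition of $\TT$, and let
$\phi_1,\dots,\phi_p$ be profiles. Put $\Phi_N(t)=\phi_j(t^N)$ for
$t\in E_j$, and suppose that all $\Phi_N$ are symmetric. Then
$d(\Psi\Phi_N)\to0$ as $N\to\infty$, for every $\Psi\in\cU$.
\end{lemma}

\begin{proof}
Replacing $S$ by $S_\Psi$, we may assume that $\Psi=1$. Suppose that,
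along a subsequence, there are $X^N\in\cN(S_{\Phi_N})$ with
$\|X^N\|\le1$ and $|X^N(0)|\ge\delta>0$. Put $Y^N=UX^N$, so that
$Y^N\in H^2_-(\CC^2)$ and $X^N=S_{\Phi_N}Y^N$.

\smallskip
\emph{Step 1.} We pass to a two-scale limit in the sense of Nguetseng
\cite{Ng}. Along a further subsequence the weak limits
$$
x^{(k)}=\lim\bar t^{\,kN}X^N,\qquad y^{(k)}=\lim\bar t^{\,kN}Y^N
$$
exist for all $k\in\ZZ$. Let $Z^N=\sum_{|k|\le K}t^{kN}x^{(k)}$. Both
$\langle X^N,Z^N\rangle$ and $\|Z^N\|^2$ tend to
$\sum_{|k|\le K}\|x^{(k)}\|^2$, the latter by the Riemann--Lebesgue
lemma. Hence $\sum_k\|x^{(k)}\|^2\le1$, and likewise for $y^{(k)}$.
Thus
$$
\bX(t,w)=\sum_kx^{(k)}(t)w^k,\qquad\bY(t,w)=\sum_ky^{(k)}(t)w^k
$$
are square integrable on $\TT^2$. For $a,b\in L^\infty$ we have
\begin{equation}\label{two}
\int X^N(t)a(t)b(t^N)\,dm(t)\to\iint\bX(t,w)a(t)b(w)\,dm(t)\,dm(w),
\end{equation}
and the same for $Y^N$ and $\bY$. Indeed, for a trigonometric
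polynomial $b$ this follows from the definition. The general case
follows by $L^2$ approximation, because $t\mapsto t^N$ preserves $m$.
The entries of $S_{\Phi_N}$ are finite sums of products $a(t)b(t^N)$,
so \eqref{two} yields
\begin{equation}\label{cell}
\bX(t,w)=\begin{bmatrix}s_-(t)\phi_j(w)&s(t)\\
s(t)&s_+(t)\overline{\phi_j(w)}\end{bmatrix}\bY(t,w)
\quad\text{a.e.\ on }E_j\times\TT.
\end{equation}

Since $X^N\in H^2(\CC^2)$, we have $x^{(k)}=0$ for $k<0$. Similarly
$y^{(k)}=0$ for $k>0$. So for a.e.\ $t$ both $\bX(t,\cdot)$ and
$\overline{\bY(t,\cdot)}$ belong to $H^2(\CC^2)$. Further,
$x:=x^{(0)}\in H^2(\CC^2)$, $y:=y^{(0)}\in H^2_-(\CC^2)$, and
$|x(0)|\ge\delta$.

Put $F=Q(x,y)$. Then $F\in N^+$ and $F(0)=0$. For a.e.\ $t$ the
function $w\mapsto Q(\bX,\bY)$ lies in $H^1$, and its value at $w=0$
is $F(t)$. By \eqref{cell} and Lemma \ref{form},
\begin{equation}\label{nu}
\Re F(t)=\nu(t)^2,\qquad
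\nu(t)^2:=\int|\bX(t,w)|^2dm(w)=\int|\bY(t,w)|^2dm(w).
\end{equation}
It suffices to prove that
\begin{equation}\label{key}
|F(t)|\le C\nu(t)^2\quad\text{a.e.},
\end{equation}
with $C$ depending only on the profiles. Indeed, \eqref{key} gives
$F\in H^1$, so $\int\nu^2\,dm=\Re F(0)=0$. Then $x=0$, a
contradiction. To prove \eqref{key}, fix $t\in E_j$ and write
$\phi=\phi_j$. From now on all integrals are taken in $w$.

\smallskip
\emph{Step 2.} Let $\phi$ satisfy (P1). The second rows of
\eqref{cell} and of the inverse relation are
$$
\bX_2=s\bY_1+s_+\bar\phi\,\bY_2,\qquad
\bY_2=\bar s\bX_1+\bar s_+\phi\,\bX_2.
$$
Multiply the first by $h$ and the second by $\bar h$, and integrate.
The last terms drop out, since $\phi\bar h\in wH^2$. We get
$$
x_2=s\int\bY_1h\,dm,\qquad y_2=\bar s\int\bX_1\bar h\,dm.
$$
Thus $|x_2|,|y_2|\le|s|\,\|h\|\,\nu$. Also $|x_1|,|y_1|\le\nu$, and
\eqref{key} holds with $C=2\|h\|$.

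\smallskip
\emph{Step 3.} Let $\phi=c\sigma$ satisfy (P2). Write
$cs_-/s=\kappa\tan\alpha$ with $|\kappa|=1$ and $0\le\alpha<\pi/2$. By
\eqref{unit} and \eqref{cell},
$$
\bX_1/s=\bY_2+\sigma\kappa\tan\alpha\,\bY_1,\qquad
\bX_2/s=\bY_1-\sigma\bar\kappa\tan\alpha\,\bY_2.
$$
Therefore
$$
G_\pm:=\frac{\bX_1\pm i\kappa\bX_2}{s}\,
\overline{(\bY_2\pm i\kappa\bY_1)}
=(1\mp i\sigma\tan\alpha)\,|\bY_2\pm i\kappa\bY_1|^2.
$$
These functions of $w$ lie in $H^1$, and $G_+(0)+G_-(0)=2F(t)$. If
$G_\pm\not\equiv0$, then $\Re G_\pm>0$ in $\DD$, so $\arg G_\pm$ is a
bounded harmonic function with boundary values $\mp\alpha\sigma$.
Hence
$$
|\arg G_\pm(0)|\le\gamma:=\frac\pi2\Bigl|\int\sigma\,dm\Bigr|<\frac\pi2.
$$
Thus $F(t)$ lies in the closed sector $|\arg z|\le\gamma$. By
\eqref{nu}, the bound \eqref{key} holds with $C=1/\cos\gamma$.
\end{proof}

\begin{lemma}\label{small}
Let $S$ be analytic and indeterminate. If $\Phi\in\cU$ and
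$\|\arg\Phi\|_\infty<\pi/2$, then $S_\Phi$ is indeterminate.
\end{lemma}

\begin{proof}
First we find a bounded vector in $\cN(S)$. Take $Z\in\cN(S)$ and
$e\in\RR^2$ with $\langle Z(0),e\rangle\ne0$. Put $k=e-S\,S(0)e$ and
$$
X=k+SUk=k+\bar t\,(S-S(0))e.
$$
This is a bounded symmetric element of $\cN(S)$. Since
$S^*Z=UZ\in H^2_-(\CC^2)$, we have
$\langle Z,X\rangle=2\langle Z,k\rangle=2\langle Z(0),e\rangle$, so
$X\ne0$. Put $f=X_1/s$ and $g=X_2/s$.

Let $\varphi=\arg\Phi$, let $\tilde\varphi$ be its harmonic conjugate,
and put $\chi=\exp\frac12(i\varphi-\tilde\varphi)$. Then $\chi$ is
symmetric and outer, and $\Phi=\chi/\bar\chi$. By Zygmund's theorem
\cite[Chapter III]{G}, $\|\varphi\|_\infty<\pi/2$ implies
$e^{|\tilde\varphi|}\in L^1$. Hence $\chi^{\pm1}\in H^2$. For the
operators $V^\Phi_\pm$ associated with $S_\Phi$ we get
$$
V_+^\Phi(\chi f)=\begin{bmatrix}\chi X_1\\ \bar\chi X_2\end{bmatrix},
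\qquad
V_-^\Phi(g/\chi)=\begin{bmatrix}X_1/\bar\chi\\ X_2/\chi\end{bmatrix}.
$$
Both vectors are square integrable, and the product $fg$ has not
changed. So $S_\Phi$ satisfies condition (d) of Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{repair}]
For $0<\lambda<1$ let $\phi_\lambda(w)=(\lambda-w)/(1-\lambda w)$.
This symmetric function satisfies (P1) with $h=1/(1-\lambda w)$, since
$\phi_\lambda\bar h=-wh$. For $\Psi\in\cU$ we thus have
\begin{equation}\label{step}
\|\Psi\phi_\lambda(t^N)-\Psi\|^2=2(1-\lambda),\qquad
\lim_{N\to\infty}d(\Psi\phi_\lambda(t^N))=0.
\end{equation}
So the open sets $\{d<1/n\}$ are dense both in $\cU$ and in its closed
subset of inner functions. Baire's theorem gives the second assertion.

For the first one, start with $B_0=1$ and $r_0=\epsilon$. Suppose that
a finite symmetric Blaschke product $B_{k-1}$ and $r_{k-1}>0$ are
given. Choose $\lambda_k\in(0,1)$ with
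$2(1-\lambda_k)\le r_{k-1}^2/4$. Put $b_k=\phi_{\lambda_k}(t^{N_k})$
and $B_k=B_{k-1}b_k$, where $N_k$ is so large that $d(B_k)<1/k$ and
\begin{equation}\label{sep}
|B_{k-1}|\ge\lambda_k\ \text{ at the zeros of }b_k,\qquad
|b_k|\ge\lambda_k^2\ \text{ at the zeros of }B_{k-1}.
\end{equation}
This is possible by \eqref{step}, and because, as $N_k\to\infty$, the
zeros of $b_k$ approach $\TT$ and $b_k\to\lambda_k$ pointwise in
$\DD$. By Lemma \ref{usc}, choose $0<r_k\le r_{k-1}/2$ so that $d<1/k$
on the closed ball of radius $r_k$ about $B_k$.

The product of the moduli of the zeros of $b_k$ is
$\lambda_k=b_k(0)$, and $\prod\lambda_k>0$. So $B_k$ converges in
$L^2$ to a symmetric Blaschke product $\Phi$. We have
$\|\Phi-B_k\|\le\sum_{j\ge k}r_j/2\le r_k$ for all $k\geq0$. Hence
$\|\Phi-1\|\le\epsilon$ and $d(\Phi)=0$. Finally, if $b_k(\zeta)=0$,
then
$$
(1-|\zeta|^2)|b_k'(\zeta)|
=\frac{N_k(1-|\zeta|^2)}{1-|\zeta|^{2N_k}}\,|\zeta|^{N_k-1}\ge\lambda_k.
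$$
By \eqref{sep},
$(1-|\zeta|^2)|\Phi'(\zeta)|\ge\prod_{j\ge k}\lambda_j^2$, which tends
to $1$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Suppose that the origin is not in the convex hull of $\Gamma$. Then
there are $c\in\TT$ and $\alpha<\pi/2$ with
$|\arg(\bar cz)|\le\alpha$ for $z\in\Gamma$. Let $\Psi\in\cU$ be equal
to $\bar c$ on $\TT_+$, and let $S$ be the matrix \eqref{ex}. By Lemma
\ref{small}, no $\Phi\in\cU(\Gamma)$ repairs $S_\Psi$.

Now let the origin lie in the convex hull. By Carath\'eodory's
theorem, $\Gamma$ has a subset $\Gamma_0$ that consists either of two
opposite points, or of three points $c_1,c_2,c_3=c_0$ such that
$$
c_j=c_{j-1}e^{i\beta_j},\qquad 0<\beta_j<\pi,\qquad
\beta_1+\beta_2+\beta_3=2\pi.
$$
We claim that for $c\in\Gamma_0$ and $0<\eta<1$ there is a profile
$\phi_c$ with values in $\Gamma_0$ that equals $c$ outside an arc of
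measure $\eta$. For two points this is clear from (P2). For three
points take any distinct $w_1,w_2,w_3\in\TT$ in counterclockwise
order, put $w_4=w_1$, and let $\phi=c_j$ on the arc $(w_j,w_{j+1})$.
Since $\beta_j<\pi$,
$$
h(w)=\prod_{j=1}^3(1-\bar w_jw)^{-\beta_j/2\pi}\in H^2.
$$
We have $\arg(1-e^{i\vartheta})=(\vartheta-\pi)/2$ for
$0<\vartheta<2\pi$. So $wh/\bar h$ is constant on each of the three
arcs and is multiplied by $e^{i\beta_j}$ when $w$ passes $w_j$. Hence
$\phi\bar h$ is a constant multiple of $wh$, and (P1) holds. The
points $w_j$ were arbitrary, so the claim follows.

Let $S$ be any scattering matrix and let $\Phi\in\cU(\Gamma_0)$. Apply
Lemma \ref{osc} with the profile $\phi_c$ on
$\{t\in\TT_+:\Phi(t)=c\}$ and the profile $\phi_c^\sharp$ on the
reflected set. We get $\Phi_N\in\cU(\Gamma_0)$ with $d(\Phi_N)\to0$
and $m\{\Phi_N\ne\Phi\}\le6\eta$. Thus the open sets $\{d<1/n\}$ are
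dense in the nonempty closed set $\cU(\Gamma_0)$. By Baire's theorem
they have a common point in it.
\end{proof}

\section{The result on actions}

By Theorem \ref{repair} there are only two kinds of actions. Either
all angles give uniqueness, or both behaviors occur. The next theorem
tells them apart. By a \emph{transmission coefficient} we mean any
symmetric outer function $s$ with $|s|\le1$ and $s(0)>0$.

\begin{theorem}\label{criterion}
For a transmission coefficient $s$ the following are equivalent.
\begin{itemize}
\item[(i)] Some scattering matrix with the transmission coefficient
$s$ is indeterminate.
\item[(ii)] There is a nonconstant $R\in N^+$, real a.e.\ on $\TT$,
such that $sR\in H^1$.
\item[(iii)] There is a nonconstant analytic scattering matrix whose
transmission coefficient $s^0$ satisfies $s/s^0\in H^1$.
\end{itemize}
If they hold, then for every $S$ with this transmission coefficient
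the set of $\Phi$ such that $S_\Phi$ is indeterminate is dense and of
first category in $\cU$.
\end{theorem}

Condition (iii) shows that analytic scattering matrices, from which
the examples of \cite{KY} were drawn, account for all actions that
admit non-uniqueness. For the theory of the real Smirnov functions in
(ii) see the survey \cite{GMR}. Taking $R=i(\zeta+t)/(\zeta-t)$, we
see that (i) holds as soon as
\begin{equation}\label{point}
\int\frac{|s(t)|}{|t-\zeta|}\,dm(t)<\infty
\quad\text{for some }\zeta\in\TT.
\end{equation}
This gives the right threshold on the scale of distribution functions.

\begin{theorem}\label{dini}
Let $\omega:(0,1]\to(0,1]$ be nondecreasing, and let
$\omega(x)\le M\omega(x/2)$ for some constant $M$. All scattering
matrices with
\begin{equation}\label{distr}
m\{t:|s(t)|<\omega(x)\}\le x,\qquad0<x\le1,
\end{equation}
are determinate if and only if $\int_0^1\omega(x)\,dx/x=\infty$.
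\end{theorem}

For example, let $C=\int\exp(\epsilon/|s|)\,dm<\infty$ for some
$\epsilon>0$. Then \eqref{distr} holds with
$\omega(x)=\epsilon/\log(C/x)$, so all angles give uniqueness. By the
John--Nirenberg inequality this covers $1/s\in BMO$. On the other
hand, take
$$
|s(e^{i\vartheta})|=\frac1{L\log^2L},\qquad
L=e+\log\frac\pi{|\vartheta|},\quad|\vartheta|\le\pi.
$$
Then $\exp(|s|^{-\gamma})\in L^1$ for every $\gamma<1$, and yet
\eqref{point} holds with $\zeta=1$.

The proofs rest on two lemmas. The first one ends with a weighted form
of the argument of Neuwirth and Newman \cite{NN}, who showed that
nonnegative $H^{1/2}$ functions are constant.

\begin{lemma}\label{nec}
If $S$ is indeterminate, then there is a nonconstant function $b$ with
\begin{equation}\label{b}
b\in N^+,\qquad\bar b\in N^+,\qquad sb\in L^1.
\end{equation}
\end{lemma}

\begin{proof}
Take $X\in\cN(S)$, $X\ne0$, and put $F=Q(X,UX)$. Then $F\in N^+$ and
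$F(0)=0$. By Lemma \ref{form}, $|sF|\le\Re F=|X|^2\in L^1$. In
particular $F\not\equiv0$, so $F\ne0$ a.e., and
$\xi=\arg F\in(-\pi/2,\pi/2)$ satisfies $\cos\xi\ge|s|$.

The outer function $G=\exp(\tilde\xi-i\xi)$ has nonnegative real part
in $\DD$. By Fatou's lemma $\Re G\in L^1$, and on $\TT$ we have
$|sG|\le|G|\cos\xi=\Re G$. The product $FG\in N^+$ is positive a.e.\
on $\TT$ and vanishes at the origin. Write $FG=\theta b^2$, where $b$
is outer and $\theta$ is inner with $\theta(0)=0$. Positivity gives
$\theta b^2=b\bar b$, that is, $\bar b=\theta b\in N^+$. Since
$\theta$ is not constant, neither is $b$. Finally,
$$
|sb|=\sqrt{|sF|\,|sG|}\le\tfrac12(\Re F+\Re G)\in L^1.
$$
This proves \eqref{b}.
\end{proof}

\begin{lemma}\label{suf}
Let $s$ be a transmission coefficient, and let a nonconstant $b$
satisfy \eqref{b}. Then there is a symmetric $A\in N^+$ with
\begin{equation}\label{A}
\Re A=0\ \text{ a.e.\ on }\TT,\qquad A(0)=1,\qquad sA\in L^1.
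\end{equation}
Let $u$ be the outer function with $|u|^2=1+|sA|$, and let
$\tau=\sqrt{1-|s|^2}$. Then the reflection coefficients
\begin{equation}\label{bad}
s_+=\tau\,t\,\frac u{\bar u},\qquad
s_-=-\tau\,\bar t\,\frac{\bar us}{u\bar s}
\end{equation}
define an indeterminate scattering matrix.
\end{lemma}

\begin{proof}
Write $b(\zeta)=b_0+b_k\zeta^k+\cdots$ with $k\ge1$ and $b_k\ne0$. The
function $c=(b-b_0)/(b_kt^k)$ satisfies
$$
c\in N^+,\qquad c(0)=1,\qquad\bar c\in tN^+,\qquad sc\in L^1.
$$
So does $(c+c^\sharp)/2$, and we may assume that $c$ is symmetric.
Then $A=c-\bar c$ is symmetric and satisfies \eqref{A}.

The functions \eqref{bad} are symmetric and satisfy \eqref{unit}. Put
$$
f=\frac{1-A}{tu},\qquad g=\frac us.
$$
These are symmetric functions from $N^+$, because $A(0)=1$. Using
$\bar A=-A$, we get
$$
Uf+s_+f=\frac{1+\tau+(1-\tau)A}{\bar u},\qquad
Ug+s_-g=(1-\tau)\,\bar t\,\frac{\bar u}{\bar s}.
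$$
Since $0\le1-\tau\le|s|^2$, both are bounded in modulus by $2|u|$.
Also $|sf|\le|u|$ and $|sg|=|u|$. As $u\in H^2$, the vectors $V_+f$
and $V_-g$ are square integrable. Finally,
$\Re(tsfg)=\Re(1-A)=1$ a.e., and Lemma \ref{test} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Passing to real and imaginary parts, we see that (ii) holds if and
only if \eqref{b} has a nonconstant solution. So Lemmas \ref{nec} and
\ref{suf} give (i)$\Leftrightarrow$(ii).

Assume (ii) and take $A$ from \eqref{A}; it is not constant. Let $s^0$
be the outer function with $|s^0|^{-2}=1+|A|^2$, and put
$s^0_\pm=s^0A$. These functions lie in $H^\infty$, are symmetric, and
satisfy \eqref{unit}. Since $|s/s^0|\le1+|sA|$, we get (iii).

Assume (iii) and put $b=s^0_+/s^0$. Then $\bar b=-s^0_-/s^0\in N^+$
and $|sb|\le|s/s^0|$, so \eqref{b} holds. If $b$ were constant, then
$|s^0|^{-2}=1+|b|^2$ would be constant, and so would the outer
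function $s^0$ and the whole matrix. This gives (ii).

For the last assertion, let $S_\Psi$ be indeterminate, and let $f,g$
satisfy condition (d) of Lemma \ref{test} for it. Given $\Phi\in\cU$,
let $\Phi_\epsilon=\Psi$ on $\{|s|<\epsilon\}$ and
$\Phi_\epsilon=\Phi$ elsewhere. The functions $f$ and $g$ are square
integrable on $\{|s|\ge\epsilon\}$, so they satisfy (d) for
$S_{\Phi_\epsilon}$ as well. Since $\Phi_\epsilon\to\Phi$ as
$\epsilon\to0$, density follows. The category statement is contained
in Theorem \ref{repair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Suppose that the integral converges. The doubling condition bounds
$\omega(x)$ below by a multiple of a power of $x$. So there is a
transmission coefficient with
$|s(e^{i\vartheta})|=\omega(|\vartheta|/\pi)$, $|\vartheta|\le\pi$. It
satisfies \eqref{distr}, and \eqref{point} with $\zeta=1$. Hence it
belongs to an indeterminate scattering matrix.

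Conversely, let an indeterminate $S$ satisfy \eqref{distr}, and take
$A$ from \eqref{A}. Let $A^*$ be the nonincreasing rearrangement of
$|A|$ on $(0,1)$. By \eqref{distr}, the nondecreasing rearrangement of
$|s|$ is at least $\omega$ a.e. The Hardy--Littlewood rearrangement
inequality gives $\int_0^1\omega A^*\,dx\le\int|sA|\,dm<\infty$. For
$k\ge1$ put $\omega_k=\omega(2^{-k})$ and $a_k=2^{-k}A^*(2^{-k})$. The
integral of $\omega A^*$ over $(2^{-k-1},2^{-k})$ is at least
$a_k\omega_k/(2M)$, so
\begin{equation}\label{sum}
\sum_{k\ge1}a_k\omega_k<\infty.
\end{equation}

For $0<y\le1$, Jensen's inequality for $1+yA\in N^+$ and \eqref{A}
give
$$
y\le2\log(1+y)\le\int\log(1+y^2|A|^2)\,dm.
$$
Take $y=2^{-n}$ and use $A^*\le2^ka_k$ on $(2^{-k},2^{-k+1})$. We get
\begin{equation}\label{low}
1\le\sum_{k\ge1}2^{n-k}\log(1+4^{k-n}a_k^2),\qquad n\ge1.
\end{equation}
Let $c_j=2^{|j|/4}M^{\max(j,0)}$ for $j\in\ZZ$. The series
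$\sum_{j\in\ZZ}2^{-j}\log(1+4^j\delta^2c_j^2)$ converges, and by
dominated convergence its sum is less than $1$ for some $\delta>0$. By
\eqref{low}, for every $n\ge1$ there is $k\ge1$ with
$a_k>\delta c_{k-n}$. Since $\omega_n\le M^{\max(k-n,0)}\omega_k$, it
follows that
$$
\delta\,\omega_n\le\sum_{k\ge1}2^{-|k-n|/4}a_k\omega_k.
$$
Summing over $n$ and using \eqref{sum}, we obtain
$\sum\omega_n<\infty$. This means that
$\int_0^1\omega(x)\,dx/x<\infty$.
\end{proof}

\end{document}
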